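# Rounding Semidefinite Programming Hierarchies via Greedy Conditioning

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Barak, Raghavendra and Steurer (FOCS 2011) that the Lasserre hierarchy approximates 2-CSPs on graphs of low threshold rank. We always condition on the variable that removes the most variance. The variance removed then bounds every column sum, and hence every eigenvalue, of a matrix of squared covariances. This observation replaces the passage from local to global correlation.

More concretely, suppose the alphabet has size $k$ and the constraint graph has $R$ eigenvalues above $\tau\ge0$. We round any $r$-round solution with additive loss at most

$$\sqrt{(k-1)\,(\tau+R/r)}.$$

This gives the original theorem in full, including its linear dependence on $k$, with $1/\varepsilon^2$ in place of $1/\varepsilon^4$ in the number of rounds. For Unique Games the same argument gives loss at most $(\tau+R/r)^{1/3}$, whatever the alphabet size.

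## 1 Introduction

The Lasserre hierarchy [Las01] is a sequence of semidefinite programs (SDPs) that relax an optimization problem with increasing accuracy. For a constraint satisfaction problem, a solution describes a joint distribution for every small set of variables. A rounding algorithm has to turn these local distributions into a single assignment.

Barak, Raghavendra and Steurer [BRS11], and independently Guruswami and Sinop [GS11], do this by conditioning on a few variables and sampling the others independently. The main theorem of [BRS11] says that this works for every problem with two-variable constraints whose constraint graph has few large eigenvalues. We give a simpler proof of that theorem. The proof takes about a page and uses two textbook facts about matrices.

### 1.1 Our results

**Instances and threshold rank.** A Max 2-CSP instance $\Im$ with variable set $V=[n]$ and alphabet $[k]$, $k\ge2$, is a distribution over constraints $(i,j,\Pi)$, where $i,j\in V$ and $\Pi\subseteq[k]^2$. For $x\in[k]^V$, let $\mathrm{val}(x)$ be the probability that $(x_i,x_j)\in\Pi$. The *objective value* of $\Im$ is $\max_x\mathrm{val}(x)$.

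If $w_{ij}$ is the probability of the pair $(i,j)$, the *constraint graph* $G$ has normalized adjacency matrix $A_{ij}=\frac n2(w_{ij}+w_{ji})$. As in [BRS11], we take $G$ to be regular, meaning that every row of $A$ sums to $1$. The *threshold rank* $\mathrm{rank}_\tau(G)$ counts the eigenvalues of $A$ that exceed $\tau$.

**Theorem 1.1.** *Let $\Im$ be a Max 2-CSP instance with alphabet size $k$ and objective value $v$. Let $0<\varepsilon\le1$ and $\tau=(\varepsilon/k)^2$, and suppose that*

$$r\ \ge\ k\cdot\mathrm{rank}_\tau(G)/\varepsilon^2 .$$

*Then the $r$-round Lasserre relaxation has value less than $v+\varepsilon$. Given an optimal solution of the relaxation, a deterministic polynomial-time algorithm finds an assignment $x$ with $\mathrm{val}(x)>v-\varepsilon$.*

This is Theorem 1.1 of [BRS11], with the unspecified exponent $c$ equal to $2$. The quantitative version stated there (Theorem 5.7) has threshold $\Omega(\varepsilon/k)^2$ and $O(k)\cdot\mathrm{rank}_\tau(G)/\varepsilon^4$ rounds. Our proof also allows the threshold $\varepsilon^2/(2k)$ if the bound on $r$ is doubled.

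**Unique Games constraints.** An instance is a Unique Games instance if every $\Pi$ is the graph of a permutation of $[k]$. Changing one matrix in the proof gives the following.

**Theorem 1.2.** *For Unique Games instances, the conclusions of Theorem 1.1 hold with $\tau=\varepsilon^3/2$ and $r\ge2\,\mathrm{rank}_\tau(G)/\varepsilon^3$.*

This removes the factor $k$ from the number of rounds in Theorem 1.2 of [BRS11]. We do not revisit that paper's subexponential algorithm for Unique Games or its faster implementation of the hierarchy.

### 1.2 Related works

**Global correlation rounding.** Our framework comes from [BRS11]: conditioning followed by independent sampling, average variance as a potential, and squared covariances as a positive semidefinite measure of correlation. Their proof conditions on random vertices. It embeds the correlations as vectors in the unit ball, transfers correlation from edges to random pairs by a local-to-global lemma, and counts the steps at which the correlation remains large. That lemma needs a quantitative correction, which affects the dependence on $k$ (see Appendix A).

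**Later proofs.** Alev, Jeronimo and Tulsiani [AJT19] follow the same route for constraints of higher arity, with a polynomial dependence on the alphabet size. The shortest version we know is that of Hsieh [Hsi25, Section 2], written for coloring. It combines the entropy lemma of Raghavendra and Tan [RT12], Pinsker's inequality, the Schur product theorem, and a local-to-global lemma for the Frobenius norm. Applied to a general 2-CSP of threshold rank $R$, it gives $O(k^4\log k\cdot R/\varepsilon^4)$ rounds, which is weaker than Theorem 1.1. Of these four ingredients we keep the Schur product theorem.

**Other ingredients.** Splitting a trace at an eigenvalue threshold is standard [BRS11, Hsi25, AHRS25]. Non-uniform choices of the conditioned variables appear in [BRS11, Section 7], in the column selection of [GS11], and in the pinning lemmas of [AHR26]. Mixing a distribution with the uniform one before dividing by it, as we do in Lemma 5.3, is a familiar device in distribution testing. The step we have not seen before is Lemma 5.2, which uses the largest available decrease in variance as a bound on eigenvalues.

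## 2 Our techniques

Independent sampling loses value on an edge only when its endpoints are correlated. We record the correlations in a positive semidefinite matrix $M$ with nonnegative entries. The quantity to bound is the average of $M$ over the edges, which is $\mathrm{Tr}(AM)/n$.

**The largest column instead of the average entry.** We choose $M$ so that conditioning on vertex $j$ lowers the total variance by at least the sum of column $j$. The gain from a random vertex controls only the average entry of $M$, its *global correlation*. A further argument is then needed to return to the edges. The gain from the best vertex controls all columns at once, so it bounds the largest eigenvalue of $M$. Each large eigenvalue of $A$ contributes at most this much to $\mathrm{Tr}(AM)$, and the others together contribute at most $\tau\,\mathrm{Tr}M$.

**Large alphabets.** We weight a label of probability $p$ by $1/(p+1/k)$. This weight is at most $k$ and also at most $1/p$, so $M$ can be compared with the decrease in variance term by term. The reciprocals of the weights sum to $2$, so one application of Cauchy–Schwarz compares $M$ with the rounding loss.

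### Organization

Section 3 fixes notation. Section 4 outlines the argument for Max Cut and is not used later. Section 5 contains the proofs of both theorems.

## 3 Preliminaries

### 3.1 Matrices

The eigenvalues of $A$ are at most $1$. For a symmetric matrix $M$, the average of $M_{ij}$ over a random constraint is $\mathbb E_{ij\sim G}M_{ij}=\mathrm{Tr}(AM)/n$. We use two standard facts [HJ13, Sections 7.5 and 8.1].

- **Schur product theorem.** The entrywise product $N\circ N'$ of positive semidefinite (PSD) matrices is PSD.
- **Column sum bound.** Every eigenvalue of a matrix with nonnegative entries has absolute value at most the largest column sum.

### 3.2 Lasserre Hierarchy

We use the formulation of [BRS11]. An *$r$-round solution* gives a distribution of $X_T=(X_i)_{i\in T}$ on $[k]^T$ for each set $T$ of at most $r+2$ vertices, and these distributions agree on intersections. It also gives vectors $v_{S,\alpha}$ such that

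$$\langle v_{S,\alpha},v_{T,\beta}\rangle=\Pr\{X_S=\alpha,\ X_T=\beta\}\qquad\text{whenever }|S\cup T|\le r+2 .$$

Its *value* is $\mathbb E_{(i,j,\Pi)}\Pr\{(X_i,X_j)\in\Pi\}$. Every assignment defines a solution, so the optimum is at least the objective value of $\Im$.

### 3.3 Conditioning

A *state* is an event $F=\{X_S=\alpha\}$ of positive probability with $|S|\le r$. Any two variables have a joint distribution given $F$. In the state $F$ we write

$$p_{ia}=\Pr\{X_i=a\mid F\},\qquad p_{ia,jb}=\Pr\{X_i=a,\,X_j=b\mid F\},\qquad C_{ia,jb}=p_{ia,jb}-p_{ia}p_{jb}.$$

The covariance matrix $C$ is PSD, because it is the Gram matrix of the vectors

$$\big(v_{F\wedge\{X_i=a\}}-p_{ia}\,v_F\big)\big/\sqrt{\Pr F}.$$

Here $v_F=v_{S,\alpha}$, and a contradictory event has the zero vector.

Note that $\sum_bC_{ia,jb}=0$. If $p_{jb}=0$ then $C_{ia,jb}=0$, and we omit terms with a zero denominator from all sums. The *variance* of $X_i$ in the state $F$ is

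$$\mathrm{Var}\,X_i=1-\sum_ap_{ia}^2\ \in\ [0,\,1-1/k].$$

## 4 Warmup – Max Cut

Let the variables take values $\pm1$, and let $c_{ij}$ be the ordinary covariance of $X_i$ and $X_j$. Sampling the variables independently changes the probability of cutting an edge $ij$ by $|c_{ij}|/2$. The matrix $M=(c_{ij}^2)$ is PSD and has trace at most $n$.

Conditioning on $X_j$ lowers the ordinary variance of $X_i$ by $c_{ij}^2/c_{jj}\ge M_{ij}$ in expectation. Suppose the best choice of $j$ lowers the average variance by $\delta$. Then all column sums of $M$ are at most $n\delta$, and so are all its eigenvalues. If $A$ has $R$ eigenvalues above $\tau$, it follows that

$$\mathbb E_{ij\sim G}\,c_{ij}^2=\mathrm{Tr}(AM)/n\ \le\ \tau+R\delta .$$

The average variance is at most $1$, so over $r$ greedy steps the mean of $\delta$ is at most $1/r$. Stopping at a random step and sampling independently therefore loses at most $\frac12\sqrt{\tau+R/r}$.

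## 5 General 2-CSPs on Graphs of Low Threshold Rank

Fix $\tau\ge0$ and let $R=\mathrm{rank}_\tau(G)$. The lemmas in this section concern a single state, and all their probabilities are conditioned on it. Define

$$\Delta_{ij}=\mathrm{Var}\,X_i-\mathbb E_{X_j}\mathrm{Var}[X_i\mid X_j],\qquad \Phi=\mathbb E_{i\in V}\mathrm{Var}\,X_i,\qquad \delta=\max_{j\in V}\ \mathbb E_{i\in V}\,\Delta_{ij}.$$

Thus $\delta$ is the largest expected decrease of $\Phi$ obtainable by conditioning on one more vertex.

**Conditioning and covariance.** The decrease in variance has an exact formula.

**Lemma 5.1.** *For all $i,j\in V$, we have $\Delta_{ij}=\sum_{a,b}C_{ia,jb}^2/p_{jb}$.*

*Proof.* Given $X_j=b$, the probability of $X_i=a$ is $p_{ia}+C_{ia,jb}/p_{jb}$. Hence

$$\Delta_{ij}=\sum_a\Big(\sum_bp_{jb}\Big(p_{ia}+\frac{C_{ia,jb}}{p_{jb}}\Big)^2-p_{ia}^2\Big)=\sum_{a,b}\frac{C_{ia,jb}^2}{p_{jb}},$$

where the cross terms vanish because $\sum_bC_{ia,jb}=0$. ∎

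**Column sums and eigenvalues.** The next lemma is the only place where the spectrum of $G$ enters.

**Lemma 5.2.** *If $M$ is PSD and $0\le M_{ij}\le\Delta_{ij}$ for all $i,j\in V$, then*

$$\mathbb E_{ij\sim G}\,M_{ij}\ \le\ \tau\Phi+R\delta .$$

*Proof.* Every column of $M$ sums to at most $n\delta$, so the eigenvalues of $M$ lie in $[0,n\delta]$. Also $\mathrm{Tr}M\le n\Phi$, since $\Delta_{ii}=\mathrm{Var}\,X_i$. Let $f_1,\dots,f_n$ be orthonormal eigenvectors of $A$, with eigenvalues $\lambda_s\le1$. Then

$$\mathrm{Tr}(AM)=\sum_s\lambda_s\,f_s^{\top}Mf_s\ \le\ \tau\sum_sf_s^{\top}Mf_s+\sum_{s:\,\lambda_s>\tau}f_s^{\top}Mf_s\ \le\ \tau\,n\Phi+R\,n\delta .\qquad∎$$

**The loss of independent sampling.** Draw the labels $x_i$ independently, with $\Pr\{x_i=a\}=p_{ia}$. The *loss* of a constraint is

$$\ell(i,j,\Pi)=\Pr\{(X_i,X_j)\in\Pi\}-\Pr\{(x_i,x_j)\in\Pi\}.$$

It equals $\sum_{(a,b)\in\Pi}C_{ia,jb}$ if $i\ne j$, and $0$ if $i=j$. We bound it by a matrix to which Lemma 5.2 applies.

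**Lemma 5.3.** *There is a PSD matrix $M$ with $0\le M_{ij}\le\Delta_{ij}$ such that $\ell(i,j,\Pi)\le\sqrt{kM_{ij}}$ for every constraint.*

*Proof.* Let $q_{ia}=p_{ia}+1/k$ and

$$M_{ij}=\frac1k\sum_{a,b}\frac{C_{ia,jb}^2}{q_{ia}\,q_{jb}} .$$

For $f\in\mathbb R^V$ we have $f^{\top}Mf=\frac1k\,g^{\top}(C\circ C)\,g\ge0$, where $g_{ia}=f_i/q_{ia}$. So $M$ is PSD. Since $kq_{ia}\ge1$ and $q_{jb}\ge p_{jb}$, Lemma 5.1 gives $M_{ij}\le\Delta_{ij}$.

For fixed $i,j$ the numbers $C_{ia,jb}$ sum to zero, so the positive ones make up half of $\sum_{a,b}|C_{ia,jb}|$. By Cauchy–Schwarz and $\sum_{a,b}q_{ia}q_{jb}=4$,

$$\ell(i,j,\Pi)\ \le\ \frac12\sum_{a,b}|C_{ia,jb}|\ \le\ \frac12\sqrt{4\cdot kM_{ij}}\ =\ \sqrt{kM_{ij}} .\qquad∎$$

**Putting things together.** Lemmas 5.2 and 5.3 and the concavity of the square root show that, in every state,

$$\mathbb E_{(i,j,\Pi)}\,\ell(i,j,\Pi)\ \le\ \sqrt{k\,(\tau\Phi+R\delta)} .\tag{5.1}$$

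It remains to make $\delta$ small.

> **Algorithm 5.4 (Greedy Propagation Sampling).**
>
> **Input:** an $r$-round Lasserre solution, $r\ge1$.
>
> **Output:** a random assignment $x\in[k]^V$.
>
> 1. Choose $m\in\{0,\dots,r-1\}$ uniformly at random, and start in the state with $S=\emptyset$.
> 2. Repeat $m$ times: take the first vertex $j$ that maximizes $\mathbb E_i\Delta_{ij}$ in the current state, draw a label $b$ with probability $p_{jb}$, and add $X_j=b$ to the state.
> 3. Draw the labels $x_i$ independently from their marginals in the final state.

**Theorem 5.5.** *On an $r$-round solution of value $\sigma$, the output of Algorithm 5.4 satisfies*

$$\mathbb E\,\mathrm{val}(x)\ \ge\ \sigma-\sqrt{(k-1)(\tau+R/r)} .$$

*Proof.* Run the conditioning process for $r$ steps, independently of $m$, and regard the algorithm as using the state after step $m$. Let $\Phi_t$ and $\delta_t$ be the values of $\Phi$ and $\delta$ after $t$ steps. The choice of $j$ gives $\mathbb E\,\delta_t=\mathbb E\,\Phi_t-\mathbb E\,\Phi_{t+1}$. Summing over $t<r$ and using $0\le\Phi_t\le1-1/k$, we get

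$$\mathbb E\,[\tau\Phi_m+R\delta_m]\ \le\ (1-1/k)(\tau+R/r).\tag{5.2}$$

By the law of total probability, each step preserves the conditional probability of $(X_i,X_j)\in\Pi$ in expectation. So $\sigma-\mathbb E\,\mathrm{val}(x)$ is the expected loss of a random constraint in the state after step $m$. By (5.1), concavity and (5.2), this is at most $\sqrt{(k-1)(\tau+R/r)}$. ∎

*Proof of Theorem 1.1.* Take an optimal solution, of value $\sigma\ge v$. Since $\tau=\varepsilon^2/k^2$ and $R/r\le\varepsilon^2/k$,

$$(k-1)(\tau+R/r)\ \le\ (1-1/k^2)\,\varepsilon^2\ <\ \varepsilon^2 .$$

Theorem 5.5 gives $v\ge\mathbb E\,\mathrm{val}(x)>\sigma-\varepsilon$, which is the first claim.

In particular, in some state independent sampling has expected value greater than $\sigma-\varepsilon\ge v-\varepsilon$. The input lists a vector for every state, so in polynomial time we can compute this expectation for all states and take the best one. We then fix $x_1,\dots,x_n$ in turn, each time choosing a label that does not decrease the expectation. ∎

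Algorithm 5.4 itself needs no enumeration. It uses $\mathrm{poly}(n,k,r)$ arithmetic operations and queries to the local distributions.

### 5.1 Special case of Unique Games

For permutation constraints, Lemma 5.3 has a substitute that does not involve $k$. The idea of multiplying squared covariances by joint probabilities comes from [BRS11, Lemma 5.8].

**Lemma 5.6.** *There is a PSD matrix $M$ with $0\le M_{ij}\le\Delta_{ij}$ such that $\ell(i,j,\Pi)\le M_{ij}^{1/3}$ whenever $\Pi$ is the graph of a permutation.*

*Proof.* Let

$$M_{ij}=\sum_{a,b}\frac{C_{ia,jb}^2\;p_{ia,jb}}{p_{ia}\,p_{jb}} .$$

The matrix $P=(p_{ia,jb})=C+pp^{\top}$ is PSD. Hence $f^{\top}Mf=g^{\top}(C\circ C\circ P)\,g\ge0$, where $g_{ia}=f_i/p_{ia}$ if $p_{ia}>0$ and $g_{ia}=0$ otherwise. Since $0\le p_{ia,jb}\le p_{ia}$, Lemma 5.1 gives $0\le M_{ij}\le\Delta_{ij}$.

Let $\Pi^+$ be the set of pairs $(a,b)\in\Pi$ with $C_{ia,jb}>0$. By Hölder's inequality,

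$$\ell(i,j,\Pi)\ \le\ \sum_{\Pi^+}C_{ia,jb}\ \le\ \Big(\sum_{\Pi^+}\frac{C_{ia,jb}^3}{p_{ia}\,p_{jb}}\Big)^{1/3}\Big(\sum_{\Pi^+}p_{ia}\Big)^{1/3}\Big(\sum_{\Pi^+}p_{jb}\Big)^{1/3}.$$

The first sum on the right is at most $M_{ij}$, because $C_{ia,jb}\le p_{ia,jb}$. The other two are at most $1$, because each label occurs only once on each side of $\Pi$. ∎

*Proof of Theorem 1.2.* In the proof of Theorem 5.5, use Lemma 5.6 and the cube root in place of Lemma 5.3 and the square root. Then (5.2) gives

$$\sigma-\mathbb E\,\mathrm{val}(x)\ \le\ \big((1-1/k)(\tau+R/r)\big)^{1/3}.$$

This is less than $\varepsilon$ when $\tau$ and $R/r$ are at most $\varepsilon^3/2$. It is also less than $\varepsilon$ when $\tau=\varepsilon^3$ and $R/r\le\varepsilon^3/k$, which is the hypothesis of [BRS11, Theorem 1.2] with $c=3$. We finish as in the proof of Theorem 1.1. ∎

## Conclusions

Conditioning on the best vertex reduces the analysis to finding a PSD matrix that lies entrywise between $0$ and $\Delta$ and bounds the loss of each constraint. The type of constraint affects only the choice of this matrix. It would be interesting to know which constraints, beyond permutations, admit a choice with no dependence on the alphabet size.

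## Appendix A: On the Local-to-Global Lemma

This appendix is not needed for our proofs. Lemma 4.1 of [BRS11] states that vectors in the unit ball with $\mathbb E_{ij\sim G}\langle v_i,v_j\rangle\ge\rho$ satisfy

$$\mathbb E_{i,j\in V}|\langle v_i,v_j\rangle|\ \ge\ \Omega(\rho)/\mathrm{rank}_{\Omega(\rho)}(G).$$

The numerator should be $\Omega(\rho^2)$. To see that $\Omega(\rho)$ fails, let $G$ consist of two disjoint cliques with loops, on $\rho n$ and $(1-\rho)n$ vertices, each weighted so that its rows sum to $1$. Then $A$ has only two nonzero eigenvalues. Let $v_i$ be a fixed unit vector on the first clique and zero on the second. The average inner product is $\rho$ over edges but only $\rho^2$ over all pairs.

The bound with $\rho^2$ does hold; see [Hsi25, Section 2.3]. The lemma is applied in [BRS11] with $\rho=\varepsilon^2/k^2$, so substituting the corrected bound multiplies the number of rounds in that argument by a factor of order $k^2/\varepsilon^2$. Theorem 1.1 shows that the linear dependence on $k$ stated there is nevertheless true.

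The same graph shows what the greedy choice gains. Let all variables in the first clique equal one uniformly random sign, and let the others be constant. Conditioning on a random vertex lowers the average ordinary variance by $\rho^2$ in expectation, while conditioning on the best vertex lowers it by $\rho$.
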